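\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\rr}{rr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Places of algebraic function fields:\\ a short proof of Kuhlmann's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Kuhlmann showed that every place of an algebraic function field can be
approximated by places of prescribed dimension and rational rank, with
control over their value groups and residue fields. We derive this theorem,
in full strength, from textbook results. The main step constructs a
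coordinate on a valued curve from Riemann's inequality and quantifier
elimination for algebraically closed valued fields. It is the same in every
characteristic and every rank, and it needs neither an analysis of
extensions of degree $p$ nor a structure theory of curves.
\end{abstract}

\section{Introduction}

\subsection{The Zariski space}
Let $F|K$ be an algebraic function field of transcendence degree $n$, and
$\wp$ a place of $K$. The extensions of $\wp$ to $F$ form the {\bf Zariski
space} $S(F|K\,;\,\wp)$. A place $P$ in this space has a valuation $v_P$, a
value group $v_PF$ and a residue field $FP$. We write $\dim P$ for the
transcendence degree of $FP|K\wp$, and $\rr P$ for the rational rank of
$v_PF/v_\wp K$. Their sum is at most $n$, and $P$ is an {\bf Abhyankar
place} if it equals $n$.

We denote by $p$ the characteristic exponent of the residue field $K\wp$
(see the appendix for this convention). An {\bf $r$-extension} of an ordered
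abelian group $\Gamma$ is the group $\Gamma\oplus\Z^r$ with any ordering that
extends the one of $\Gamma$.

\subsection{Approximation of places}
Our aim is to prove the main theorem of [K1], which Kuhlmann and Prestel
[K--P] had earlier obtained for places of $F|K$ in characteristic $0$.

\begin{theorem}\label{main}
Let $Q\in S(F|K\,;\,\wp)$ and $a_1,\dots,a_m\in F$. There is
$P\in S(F|K\,;\,\wp)$ such that $v_PF/v_\wp K$ and $FP|K\wp$ are finitely
generated and
\[ a_iP=a_iQ,\qquad v_Pa_i=v_Qa_i\qquad(1\le i\le m). \]
Given integers $d_1\ge\dim Q$ and $r_1\ge\rr Q$ with $1\le d_1+r_1\le n$, one
can achieve in addition:

\smallskip
(a) $\dim P=d_1$, and $FP$ lies in the rational function field in
$d_1-\dim Q$ variables over the perfect hull of $FQ$;

\smallskip
(b) $\rr P=r_1$, and $v_PF$ lies in any prescribed $(r_1-\rr Q)$-extension of
the $p$-divisible hull of $v_QF$.

\smallskip\noindent
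The case $d_1=r_1=0$ is also allowed if every finite extension of $(K,\wp)$
has an immediate extension of transcendence degree $n$.
\end{theorem}

Values and residues are compared through the inclusions in (a) and (b). The
choice $d_1+r_1=n$ shows that the Abhyankar places are dense in the patch
topology of the Zariski space.

\subsection{The key ingredients, and earlier proofs}
We write $\tilde L$ for the algebraic closure of a field $L$. A valued field
$(L,v)$ is {\bf tame} if it is henselian and perfect and the ramification
group of $\tilde L|L$ is trivial. The difficulty of Theorem~\ref{main} lies in
the following statement.

\begin{theorem}\label{ec}
Let $(L,v)$ be tame and $K$ a relatively algebraically closed subfield.
Assume that $\trdeg L|K$ is finite, $vL/vK$ is a torsion group, and the
residue field extension $Lv|Kv$ is algebraic. Then $(K,v)$ is existentially
closed in $(L,v)$.
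\end{theorem}

In [K1] this is obtained from the Ax--Kochen--Ershov principle for tame
fields [K2]. The case in question rests on the henselian rationality theorem
[K3]. The proof of the latter reduces to rank one, develops separate normal
forms for Artin--Schreier and for Kummer extensions, and uses the theory of
relative approximation degrees [K--V]. Temkin's related uniformization
theorem [T] also goes through rank one and extensions of degree $p$.
Recently, Ducros and Loeser [D--L] gave a geometric proof of henselian
rationality. It uses the stable completions of [H--L], the generalized
stability theorem, a theory of Nash functions, and a triangulation theorem
strong enough to imply semistable reduction.

We use none of these results. We deduce Theorem~\ref{ec} from the following
one, which we prove directly.

\begin{theorem}\label{disc}
Let $(E|k,v)$ be an immediate function field in one variable, where $k$ is
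algebraically closed with valuation ring $\cO$. Take $t\in E\setminus k$. Then
there are $a\in k$ and $c\in k^\times$ such that $u=(t-a)/c$ has positive value
and the following holds. Let $R$ be the integral closure of $\cO[u]$ in $E$,
localized at the center of $v$. Then for some $z\in R$ with $vz>0$,
\[ R \mbox{ is a localization of }\cO[u,z],\qquad u\in zR,\qquad
   R=\cO\oplus zR. \]
\end{theorem}

Geometrically, $v$ lies in a disc with coordinate $z$, situated over an open
ball of the $t$-line. The proof has two steps. First, Riemann's inequality
yields such discs over all but finitely many residue classes of any closed
ball (Lemma~\ref{many}). Second, the existence of the discs is a definable
condition, so it cannot distinguish between the residue classes of a small
ball around $t$ (Lemma~\ref{all}). Hence it holds for the class of $t$ itself.

This argument is our contribution; Theorems~\ref{ec} and~\ref{disc} are not
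claimed as new statements. It has the following precedents. The
Riemann--Roch theorem is a basic tool in the rigid analytic proofs of
semistable reduction ([B--L], [P]), and it is used to obtain definability in
[H--L], Theorem~7.1.1. The plan of finding a disc over $\tilde K$ by model
theory and then descending to $K$ is also that of [D--L], the work closest to
ours. Our descent by a trace is a variant of arguments in [K--V] and [D]. The
passage from Theorem~\ref{ec} to Theorem~\ref{main} follows [K--P] and [K1];
we prove all the auxiliary results that it requires.

\section{Some preliminaries}

\subsection{Standard facts}
The valuation ring of $(K,v)$ is $\cO_K$, with maximal ideal $\cM_K$. An
extension $(L|K,v)$ is {\bf immediate} if $vL=vK$ and $Lv=Kv$. Equivalently,
for each $x\in L^\times$ there is $b\in K$ with $v(x-b)>vx$. Besides the
Riemann--Roch theorem, the going-down theorem and the basic properties of
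henselizations, we use the following facts.

\medskip\noindent
{\bf (F1)} If the values $vx_i$ are rationally independent over $vK$ and the
residues $y_jv$ are algebraically independent over $Kv$, then the value of a
polynomial over $K$ in the $x_i,y_j$ is the least value of its terms. The
field they generate has value group $vK\oplus\bigoplus\Z vx_i$, and its residue
field is generated over $Kv$ by the $y_jv$. Conversely, independent values
and residues can be prescribed in this way on a rational function field. In
a finite extension, value group and residue field undergo finite extensions.
([BO], Ch.~VI, \S\S8, 10.)

\smallskip\noindent
{\bf (F2)} Every valued field has a maximal immediate extension. A maximal
field is henselian, and every chain of closed balls in it has nonempty
intersection. (Krull; see [KA1].)

\smallskip\noindent
{\bf (F3)} The {\bf ramification group} of a Galois extension of a henselian
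field consists of all $\sigma$ with $v(\sigma x-x)>vx$ for all $x\ne0$. Let $K$
be henselian and perfect, of residue characteristic exponent $p$, and let
$G\supseteq I\supseteq W$ be the Galois, inertia and ramification groups of
$\tilde K|K$. Then $G/I$ is the absolute Galois group of $Kv$, and $W$ is the
unique Sylow pro-$p$ subgroup of $I$ (trivial if $p=1$). Moreover, $W$
restricts onto the ramification group of each finite Galois extension of
$K$. ([EN], Ch.~III.)

\smallskip\noindent
{\bf (F4)} The absolute Galois group of a field of characteristic $p>0$ has
${\rm cd}_p\le1$. A profinite group has the same ${\rm cd}_p$ as its Sylow
pro-$p$ subgroups. If this number is at most $1$, then every extension of the
group with pro-$p$ kernel splits. ([S], II.2.2, I.3.3, I.3.4.)

\smallskip\noindent
{\bf (F5)} Algebraically closed nontrivially valued fields admit quantifier
elimination in the language of rings with the relation $vx\le vy$.
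(A.~Robinson; see [P--D], Section~4.4.)

\smallskip\noindent
{\bf (F6)} Let $C$ be an integrally closed domain and $u$ integral over $C$,
with separable minimal polynomial $\phi$. Then $\phi'(u)y\in C[u]$ for every
$y\in{\rm Quot}(C)(u)$ which is integral over $C$. ([S--H], Theorem~12.1.1.)

\smallskip\noindent
{\bf (F7)} Let $C$ be an integrally closed local domain. If
$z\in{\rm Quot}(C)^\times$ is a root of a polynomial over $C$ having a unit
among its coefficients, then $z\in C$ or $z^{-1}\in C$. ([KA2], Theorem~67.)

\subsection{Immediate extensions}
The first lemma goes back to [KA1].

\begin{lemma}\label{ball}
Let $(k(t)|k,v)$ be immediate, with $k$ algebraically closed and $t\notin k$.
Then $\{v(t-a)\mid a\in k\}$ has no largest element. Given finitely many
$h\in k[T]$, there is $a\in k$ such that $vh(b)=vh(t)$ for all these $h$ and all
$b\in k$ with $v(t-b)\ge v(t-a)$.
\end{lemma}
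\begin{proof}
For the first assertion, apply the definition of ``immediate'' to $t-a$. Now
choose $a$ with $v(t-a)>v(t-\rho)$ for all roots $\rho$ of the nonzero $h$.
Then $v(b-\rho)=v(t-\rho)$ for all $\rho$.
\end{proof}

Much more general versions of the next lemma are proved in [B--K].

\begin{lemma}\label{large}
Let $(M,v)$ be maximal and $K$ a subfield. Suppose that $s\in M^\times$
satisfies $vs>0$ and $v\sum c_is^i=\min v(c_is^i)$ for all finite sums with
$c_i\in K$. Then $\trdeg M|K$ is infinite.
\end{lemma}
\begin{proof}
The ideal $J=\bigcap_j s^j\cO_M$ is prime, and
$\cO_M/J=\varprojlim\cO_M/s^j\cO_M$ by (F2). Let $C$ be the image of $\cO_K$ in
this ring. Then $S\mapsto s$ defines a $C$-algebra homomorphism
$C[[S]]\to\cO_M/J$. It is injective: if $c_0,c_1,\ldots\in\cO_K$ and
$c_l\notin J$, then $v\sum_{i<j}c_is^i\le v(c_ls^l)<j\,vs$ for large $j$.

Let $C_0$ be the prime ring of $C$. Being uncountable, $C_0[[S]]$ contains
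infinitely many elements algebraically independent over $C_0$. They remain so
over $C$, since the coefficients of a relation solve a system of linear
equations over $C_0$. Lifts of their images to $\cO_M$ are algebraically
independent over $K$, since a nontrivial relation can be scaled to have
coefficients in $\cO_K$, one of them equal to $1$.
\end{proof}

\subsection{Tame fields}
The following lemma and its proof come from [K--P--R].

\begin{lemma}\label{hull}
A valued field $(F,v)$ of residue characteristic exponent $p$ has an
algebraic extension $(L,v)$ which is a tame field, such that $vL$ lies in the
$p$-divisible hull of $vF$ and $Lv$ in the perfect hull of $Fv$.
\end{lemma}
\begin{proof}
We may replace $F$ by the perfect hull of its henselization, and then assume
$p>1$. In the notation of (F3), the Sylow pro-$p$ subgroups of $G/W$ are
isomorphic to those of $G/I$. By (F4), $W$ has a closed complement $H$ in $G$.
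Its fixed field $L$ is tame, as $H\cap W=1$. Since $HW=G$, all finite
subextensions of $L|F$ have $p$-power degree; taking norms gives the assertion
on $vL$. Finally, $H$ maps onto $G/I$, so $Lv|Fv$ is purely inseparable.
\end{proof}

\begin{lemma}\label{trace}
Let $(K,v)$ be tame and $K'|K$ a finite Galois extension with group
$\{\sigma_1,\dots,\sigma_l\}$. Take $\epsilon_1,\dots,\epsilon_l$ in the
valuation ring of some extension of $(K',v)$, with $\epsilon_1=1$. Then there
is $\lambda\in K'^\times$ with $v\sum_i\epsilon_i\sigma_i(\lambda)=v\lambda$.
\end{lemma}
\begin{proof}
The ramification group of $K'|K$ is trivial, so the characters
$\lambda\mapsto(\sigma_i(\lambda)/\lambda)v$ of $K'^\times$ are distinct.
Distinct characters are linearly independent.
\end{proof}

\begin{lemma}\label{sub}
In the situation of Theorem~\ref{ec}, set $k=\tilde K$ and
$H=\Gal(\tilde L|L)$. Then:

(i) $\tilde L|k$ is immediate, $H$ restricts onto $\Gal(k|K)$, and $K$ is tame;

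(ii) for $x\in L$ and $b\in k$ there is $b'\in K$ with $v(x-b')\ge v(x-b)$. In
particular, $L|K$ is immediate.
\end{lemma}
\begin{proof}
(i) The first assertion holds since $vk$ is divisible and $kv$ is
algebraically closed. From $k\cap L=K$ we see that $K$ is perfect and that
restriction is onto. As $H$ preserves $v$, so does $\Gal(k|K)$, and $K$ is
henselian. Suppose that $\sigma\in H$ restricts into the ramification group of
$k|K$. Given $x\in\tilde L^\times$, choose $b\in k$ with $v(x-b)>vx$. Then
\[ \sigma x-x=\sigma(x-b)+(\sigma b-b)-(x-b) \]
has value $>vx$. Since $L$ is tame, $\sigma=1$.

(ii) Take a finite Galois extension $K'|K$ containing $b$, and by
Lemma~\ref{trace} some $\lambda\in K'^\times$ with $v\Tr\lambda=v\lambda$. Set
$b'=\Tr(\lambda b)/\Tr\lambda$. Then
$x-b'=\sum_i\sigma_i(\lambda)(x-\sigma_ib)/\Tr\lambda$, and
$v(x-\sigma_ib)=v(x-b)$ because $\sigma_i$ lifts to $H$.
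\end{proof}

\section{Proof of the main theorems}
We reduce each of the first two theorems to the one after it. The proof of
Theorem~\ref{disc} uses only Lemma~\ref{ball} and the standard facts.

\subsection{Proof of Theorem~\ref{main}}
Write $v=v_Q$, $d=\dim Q$ and $r=\rr Q$. If $n=0$ or $v$ is trivial, then $P=Q$
will do, so we exclude these cases. It then suffices to treat a given pair
$(d_1,r_1)$, since $(d,n-d)$ is admissible. We may assume that all $a_i$ are
nonzero. For nonzero elements of a valued field, let $x\sim x'$ mean that
$x/x'$ has residue $1$.

\medskip\noindent{\bf A point close to $Q$.}
Let $K_0\subseteq F$ be generated over $K$ by $r$ elements with independent
values and $d$ elements with independent residues, as in (F1). Take $L$ from
Lemma~\ref{hull}, and let $K'$ be the relative algebraic closure of $K_0$ in
$L$. Theorem~\ref{ec} and Lemma~\ref{sub} apply to $L|K'$. In particular, there
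are $a_i'\in K'$ with $a_i\sim a_i'$.

As $K'$ is perfect, $K'.F=K'(\ul t,y)$ with a separating transcendence basis
$\ul t=(t_1,\dots,t_\ell)$, where $\ell=n-d-r$. Let $f\in K'[\ul T,Y]$ be
irreducible with $f(\ul t,y)=0$; then its partial derivative $f_Y$ does not
vanish at $(\ul t,y)$. Write $a_i=g_i(\ul t,y)/h_i(\ul t,y)$ with polynomials
$g_i,h_i$ over $K'$. By Theorem~\ref{ec}, there is a point $q=(\ul t',y')$ with
coordinates in $K'$ such that
\begin{equation}\label{point}
f(q)=0,\qquad f_Y(q)\ne0,\qquad g_i(q)h_i(q)\ne0,\qquad g_i(q)/h_i(q)\sim a_i'.
\end{equation}
Choose a finite extension $K_1\subseteq K'$ of $K_0$ which contains the $a_i'$,
the coordinates of $q$ and the coefficients of $f,g_i,h_i$, and is so large
that $F\subseteq F_1:=K_1(\ul t,y)$. Then $F_1|F$ is finite. The valuation is
nontrivial on $K_1$, because $vF/vK_0$ is a torsion group.

\medskip\noindent{\bf A field with the required invariants.}
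Set $j=(d_1-d)+(r_1-r)\le\ell$. By (F1), we extend $v|_{K_1}$ to a valuation
$v'$ of a rational function field $K_2=K_1(s_1,\dots,s_j)$ as follows:
$d_1-d$ of the variables get algebraically independent residues, and the
others get as values the generators of the summand $\Z^{r_1-r}$ prescribed in
(b). The residue field and value group of $K_2$ are finitely generated over
those of $K$, of transcendence degree $d_1$ and rational rank $r_1$. By the
choice of $L$, they lie in the field and the group named in (a) and (b).

We claim that $K_2$ has a henselian immediate extension $(M,v')$ with
$\trdeg M|K\ge n$. If $d_1=r_1=0$, then $K_2|K$ is finite, and we henselize the
extension given by the hypothesis. Otherwise let $M$ be a maximal immediate
extension; we need an element $s$ as in Lemma~\ref{large}. If $r_1\ge1$, take
any $s$ whose value is positive and not torsion modulo $vK$. If $r_1=0$, then
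$d_1\ge1$ and $v$ is nontrivial on $K$. In this case take the product of a
nonzero element of $\cM_K$ and an element with residue transcendental over
$K\wp$. This proves the claim.

Complete $s_1,\dots,s_j$ to a tuple $\ul s=(s_1,\dots,s_\ell)$ in $M$ which is
algebraically independent over $K_1$. Inverting some entries, we may assume
that they all lie in $\cO_M$.

\medskip\noindent{\bf The embedding.}
For $\delta\in K_1^\times$ of sufficiently large value, we have
\begin{align*}
\frac{f(\ul t'+\delta^2\ul S,\;y'+\delta Y)}{\delta f_Y(q)}
  &\in Y+\cM_{K_1}[\ul S,Y],\\
\frac{g(\ul t'+\delta^2\ul S,\;y'+\delta Y)}{g(q)}
  &\in 1+\cM_{K_1}[\ul S,Y]\qquad(g=g_i,h_i).
\end{align*}
Indeed, apart from the displayed terms $Y$ and $1$, every coefficient is a
fixed element of $K_1$ times a positive power of $\delta$. Substitute $\ul s$
for $\ul S$. By Hensel's Lemma, the first polynomial then has a root
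$\eta\in\cO_M$. Since $f$ is irreducible,
\[ \ul t\mapsto\ul t'+\delta^2\ul s,\qquad y\mapsto y'+\delta\eta \]
defines a $K_1$-embedding $\iota:F_1\to M$. Let $P$ be the place of $F$ induced
by $\iota$.

As $K_2\subseteq\iota F_1\subseteq M$, the field $\iota F_1$ has the same value
group and residue field as $K_2$. These are finite over $v_PF$ and $FP$, which
gives (a), (b) and the finite generation. By the second formula and
(\ref{point}), $\iota a_i\sim a_i'$ in $M$, while $a_i\sim a_i'$ in $L$. Hence
$a_iP=a_iQ$ and $v_Pa_i=v_Qa_i$. \qed

\subsection{Proof of Theorem~\ref{ec}}
We can pass from $K$ to $L$ through finitely many relatively algebraically
closed subfields of $L$, each of transcendence degree $1$ over its
predecessor. All of them are tame by Lemma~\ref{sub}. So we may assume that
$\trdeg L|K=1$. It suffices to embed each finitely generated subextension
$F\ne K$ of $L|K$, over $K$ and as a valued field, in an ultrapower of $(K,v)$.

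Set $k=\tilde K$, $H=\Gal(\tilde L|L)$ and $E=k.F$. Pick $t\in F\setminus K$, and
take $u=(t-a)/c$, $R$ and $z$ from Theorem~\ref{disc}. Every $\sigma\in H$
preserves $E$, $k$ and $v$, and fixes $t$. Hence
$v(a-\sigma a)\ge v(t-a)>vc$, and
\[ \sigma u=\frac{c}{\sigma c}\,u+\frac{a-\sigma a}{\sigma c}\in\cO[u]. \]
So $H$ preserves $\cO[u]$, and therefore also $R$.

\medskip\noindent{\bf A coordinate in $F$.}
Choose a finite Galois extension $K'|K$ with $z\in K'.F$, and lift its
automorphisms to $\sigma_1=1,\sigma_2,\dots,\sigma_l\in H$. These induce the
Galois group of $K'.F|F$. Write $\sigma_iz\in\cO+\epsilon_iz$ with
$\epsilon_i\in R$ and $\epsilon_1=1$. By Lemma~\ref{trace}, there is
$\lambda\in K'^\times$ such that $\epsilon=\sum_i\epsilon_i\sigma_i(\lambda)/\lambda$
has value $0$, and so is a unit of $R$. We set
\[ w=\sum_i\sigma_i(\lambda z)\in F,\qquad z'=\epsilon z. \]
Then $w\in k+\lambda z'$ and $z'R=zR$. In particular $k(w)=k(z')$, and $w$ is
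transcendental over $k$ because $zR\cap k=0$.

We claim that {\it $F$ lies in the perfect hull of the henselization of
$K(w)$.} This field is the fixed field of the valuation preserving
automorphisms $\tau$ of $\tilde L|K(w)$, so we must show that each such $\tau$
fixes $F$ pointwise. After composing with an element of $H$, we may assume
that $\tau$ is the identity on $k$; then $\tau z'=z'$. Set
\[ \beta=\min\{v(\tau u-u),\,v(\tau z-z)\}. \]
The inequality $v(\tau y-y)\ge\beta$ holds for all $y\in\cO[u,z]$. It extends to
all $y\in R$, since the denominators have value $0$. As $u,z\in z'R$, we obtain
$\beta\ge vz'+\beta$. But $vz'>0$, so $\beta=\infty$. Thus $\tau$ is the identity
on $E={\rm Quot}(R)$, which proves the claim.

\medskip\noindent{\bf Specializing the coordinate.}
The sets $\{b\in K\mid v(w-b)\ge v(w-b_0)\}$, for $b_0\in k$, form a chain. They
are nonempty by Lemma~\ref{sub}. Take an ultrafilter on the set $K$ containing
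them all. Let $(K^*,v^*)$ be the corresponding ultrapower of $(K,v)$, and
$w^*\in K^*$ the class of the identity map. Lemma~\ref{ball} gives
$v^*h(w^*)=vh(w)$ for all $h\in K[T]$. So $w\mapsto w^*$ is an embedding of
$(K(w),v)$ over $K$. As $K^*$ is henselian and perfect, it extends to the
perfect hull of the henselization of $K(w)$, which contains $F$. \qed

\subsection{Proof of Theorem~\ref{disc}}
Since $E|k$ is a proper immediate extension, $v$ is nontrivial on $k$. We write
$\cM$ for $\cM_k$ and denote reduction modulo $\cM$ by a bar. A {\bf point} is
a closed point $X$ of the smooth projective curve with function field $E|k$,
and $y(X)$ is the evaluation of $y\in E$ at $X$. Let $g$ be the genus and $D$
the pole divisor of $t$, and set
\[ e=\deg D=[E:k(t)],\qquad N=e+g. \]

Let $u=(t-a)/c$ with $a\in k$ and $c\in k^\times$, and let $X$ be a zero of $u$. A
{\bf chart for $u$ at $X$} consists of a function $z\in E$ with $z(X)=0$ and a
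polynomial $\Phi\in\cO[U,Z]$ such that:

\smallskip\noindent
{\bf (C1)} $\Phi(u,z)=0$, and $\Phi$ is irreducible over $k$, monic of degree at
most $N$ in $U$, and of degree $e$ in $Z$;

\smallskip\noindent
{\bf (C2)} $\bar\Phi_U(0,0)\ne0$, and the polynomial $\bar\Phi(0,Z)$ is not zero.

\smallskip\noindent
Here $\Phi_U=\partial\Phi/\partial U$. By (C1), $E=k(u,z)$ and $[E:k(z)]\le N$.

\begin{lemma}\label{many}
Let $u=(t-a)/c$, and let $X_1,\dots,X_N$ be points such that the elements
$b_i=u(X_i)$ lie in $\cO$ and have distinct residues. Then for some $i$ there is
a chart for $u-b_i$ at $X_i$.
\end{lemma}
\begin{proof}
The divisor $X_1+\dots+X_N-D$ has degree $g$. By Riemann's inequality,
$\cL(X_1+\dots+X_N-D)$ contains a nonzero function; call its inverse $z$. Every
pole of $u$ is a pole of $z$, so $z$ is nonconstant and $u$ is integral over
$k[z]$. The zeros of $z$ are simple and lie among the $X_i$; say they are
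$X_1,\dots,X_l$. Thus the characteristic polynomial of $u$ in $E|k(z)$ is
$\Phi(U,z)$, where $\Phi\in k[U,Z]$ is monic of degree $l$ in $U$ and
\[ \Phi(U,0)=\prod_{i=1}^l(U-b_i). \]
This product is squarefree, so the characteristic polynomial is the minimal
polynomial. Hence $\Phi$ is irreducible, $E=k(u,z)$, and $\deg_Z\Phi=e$.

The polynomial $\Psi=\Phi(U,Z)-\Phi(U,0)$ is nonzero, divisible by $Z$, and of
degree less than $l$ in $U$. As $vk$ is divisible, we can multiply $z$ by a
constant so that the least value of the coefficients of $\Psi$ becomes $0$.
Then $\Phi\in\cO[U,Z]$ and $\bar\Psi\ne0$. For reasons of degree, $\bar\Psi$
cannot vanish identically at all of $U=\bar b_1,\dots,\bar b_l$. So for some
$i\le l$,
\[ \bar\Phi(\bar b_i,Z)=\bar\Psi(\bar b_i,Z)\ne0. \]
Moreover, $\bar b_i$ is a simple root of $\bar\Phi(U,0)$. Hence $z$ and
$\Phi(U+b_i,Z)$ form the required chart.
\end{proof}

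Call a pair $(a,c)\in k\times k^\times$ {\bf good} if $(t-a)/c$ has a chart at
each of its zeros. Multiplying $c$ by a unit $\epsilon$ of $\cO$ does not affect
this property: replace $\Phi$ by $\epsilon^{-l}\Phi(\epsilon U,Z)$, where
$l=\deg_U\Phi$.

\begin{lemma}\label{all}
There is a good pair $(a,c)$ with $v(t-a)>vc$.
\end{lemma}
\begin{proof}
We first check that the set of good pairs is definable in $(k,v)$, with
parameters. Set $V=\cL((N+2g)D)$. If $z$ belongs to a chart at $X$, then the
divisor $D'=(N+2g)D-(z)_\infty$ has degree at least $2g$, and $X$ is not in its
support. By Riemann--Roch, some $y\in\cL(D')$ satisfies $y(X)\ne0$. Both $y$ and
$y'=yz$ lie in $V$. So in the definition of a chart we may let $z$ range over
the quotients $y'/y$ with $y,y'\in V$ and $y'(X)=0\ne y(X)$.

Describe $y$ and $y'$ by their coordinates in a basis of $V$, and $\Phi$ by its
coefficients. Describe $X$ by its coordinates on the affine curve obtained by
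removing the poles of $t$; on this curve, $t$ and the elements of $V$ are
polynomial functions. The equation $\Phi(u,z)=0$, multiplied by $c^Ny^e$, takes
place in a fixed finite-dimensional subspace of $E$, so it amounts to finitely
many polynomial equations in these data and $a,c$. Irreducibility in bounded
degree is a first order condition, and so are the remaining requirements.
This proves definability.

By (F5), there are finitely many polynomials $h=\sum_jh_j(T)C^j\in k[T,C]$ such
that the values $vh(a,c)$ determine whether $(a,c)$ is good. Apply
Lemma~\ref{ball} to all the $h_j$, obtaining $a_0\in k$, and choose $c\in k$ with
$vc=v(t-a_0)$. Let $a$ lie in the ball $B=a_0+c\,\cO$. Since $kv$ is infinite,
there is a unit $\epsilon\in\cO$ such that for each of our polynomials $h$,
\[ vh(a,\epsilon c)=\min_j\,(vh_j(a)+j\,vc)=\min_j\,(vh_j(t)+j\,vc). \]
The right hand side does not depend on $a$. Therefore, either all pairs $(a,c)$
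with $a\in B$ are good, or none is.

Suppose that none is. Take $b_1,\dots,b_N\in\cO$ with distinct residues. For
each $i$, the function $(t-a_0)/c-b_i$ then has a zero $X_i$ at which it has no
chart. This contradicts Lemma~\ref{many}. So all these pairs are good. By
Lemma~\ref{ball} there is $a\in k$ with $v(t-a)>vc$, and it lies in $B$.
\end{proof}

To finish the proof of the theorem, take $(a,c)$ from Lemma~\ref{all} and set
$u=(t-a)/c$. Let $A$ be the integral closure of $\cO[u]$ in $E$ and
$\mathfrak p=A\cap\cM_E$, so that $R=A_{\mathfrak p}$. We have
$u\in\mathfrak p$, and $\cO[u]$ is integrally closed. By going-down, there is a
prime $\mathfrak q\subseteq\mathfrak p$ of $A$ lying over $u\cO[u]$. It does not
meet $\cO\setminus\{0\}$, and inverting this set turns $A$ into the integral
closure of $k[u]$. Hence $\mathfrak q=\{y\in A\mid y(X)=0\}$ for some zero $X$ of
$u$. For $y\in A$, the element $y(X)$ is integral over $\cO$, so it lies in $\cO$,
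and $y-y(X)\in\mathfrak q\subseteq\mathfrak p$. Consequently,
\begin{equation}\label{center}
\mathfrak p=\{y\in A\mid y(X)\in\cM\}.
\end{equation}

Let $(z,\Phi)$ be a chart for $u$ at $X$, and let $R'$ be the localization of
$\cO[u,z]$ at the prime ideal $\{y\mid y(X)\in\cM\}$. We show that $R=R'$.

By (C2), $\Phi_U(u,z)$ is a unit of $R'$. So by (F6), $R'$ contains the integral
closure of $\cO[z]$ in $E$, and is a localization of it. Thus $R'$ is integrally
closed in $E$ and contains $A$. By (\ref{center}), it contains $R$.

Conversely, $z$ is a root of $\Phi(u,Z)\in R[Z]$, which by (C2) has a unit among
its coefficients. All elements of $R$ are finite at $X$, so $z^{-1}\notin R$.
Hence $z\in R$ by (F7). By (\ref{center}), the non-units of $R$ are exactly the
$y\in R$ with $y(X)\in\cM$. It follows that $R'\subseteq R$ and that $vz>0$.

Finally, $\Phi(0,0)=0$, so by (C2) the element $\Phi(u,0)$ is $u$ times a unit of
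$R$. It also equals $\Phi(u,0)-\Phi(u,z)\in zR$. Thus $u\in zR$. The kernel of the
evaluation map $R\to\cO$ at $X$ is generated by $u$ and $z$, so it equals $zR$.
This gives $R=\cO\oplus zR$. \qed

\section{Appendix}
In [K1], the number $p$ is defined from the characteristic of $K$ in
Section~1.2, and from the residue characteristic in Section~2.2. The proof
given there uses the second definition, as we do. The two agree except in
mixed characteristic, where the first would remove the $p$-divisible hull from
assertion (b). We show that the resulting statement is false.

Let $p$ be a prime, and take $\xi,\eta\in\Fp[[\theta]]$ algebraically independent
over $\Fp(\theta)$. On the rational function field $F=\Q(t,x,y)$, consider the
$p$-adic Gauss place sending $t,x,y$ to $\theta,\xi,\eta$. Let $Q$ be its
composition with the $\theta$-adic place, and $\wp$ the restriction of $Q$ to
$K=\Q(t,\,x^p+ty^p)$. Then $n=1$, $FQ=\Fp$ and $v_QF=v_\wp K$. Order
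$v_QF\oplus\Z$ so that $v_QF$ is convex. Suppose that $P\in S(F|K\,;\,\wp)$ is
finite on $x$ and $y$, with $FP=\Fp$, $\rr P=1$ and $v_PF\subseteq v_QF\oplus\Z$.

Let $P'$ be the coarsening of $P$ belonging to the convex subgroup $\Z v_Pt$. It
still has rational rank $1$ over $K$, so $FP'|KP'$ is algebraic and
$\trdeg FP'|\Fp\le2$. The field $FP'$ carries a discrete valuation with
uniformizer $\theta$ and residue field $\Fp$. It therefore embeds in
$\Fp((\theta))$, and by continuity the embedding is the given inclusion on
$KP'$. Now
\[ (xP')^p+\theta\,(yP')^p=\xi^p+\theta\,\eta^p \]
forces $xP'=\xi$ and $yP'=\eta$. Hence $\trdeg FP'|\Fp\ge3$, a contradiction.

\end{document}
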